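\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rb}{\bar\rho}

\title{\bf How heavy can the new physics behind\\ the $B$-flavour anomalies be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perturbative unitarity shows that the dimension-six description of the $b\to c\tau\bar\nu$ anomaly fails below 9 TeV. It does not show that a new threshold is nearby, since operators of higher dimension might undo the growth of the amplitude. We bound the threshold itself, using twice-subtracted dispersion relations, crossing and unitarity. The main tool is an $S$-wave sum rule for four-fermion amplitudes whose kernels are non-negative for every spin. With the input that gives the 9 TeV figure, the threshold lies below 16.1 TeV whatever other operators are present. For the $SU(2)_L$ triplet operator it lies below 11.3 TeV, or 2.3 TeV if the operator is aligned with the third generation. These limits hold to all orders in the derivative expansion, for new states of any number, spin and coupling strength. They neglect Standard Model couplings and light-particle loops. We also give a version that retains light-particle rescattering in the lowest partial waves.
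\end{abstract}

\section{Introduction}

Two groups of semi-leptonic $B$ decays have been at odds with the Standard Model (SM) for more than a decade.
\begin{enumerate}
\item In $b\to c\tau\bar\nu$ the discrepancy persists. Recent averages are $R_D=0.358(24)$ and $R_{D^*}=0.281(11)$, against SM values of $0.296(4)$ and $0.254(5)$ \cite{Balta}.
\item In $b\to s\mu\bar\mu$ the ratios $R_{K^{(*)}}$ now agree with the SM \cite{LHCb}, while tensions remain in rates and angular distributions. We keep this transition as a second benchmark.
\end{enumerate}
If either effect is due to heavy new physics, at what energy must that physics appear?

Di Luzio and Nardecchia \cite{DN} addressed this question with the Born amplitudes of a dimension-six operator. They found that perturbative unitarity fails below 9.2 TeV for $R_{D^{(*)}}$, and below 84 TeV for the $R_{K^{(*)}}$ data of 2017. The Born analysis has since been extended to coupled channels in the whole SM effective field theory (SMEFT) \cite{BPS}, and to general Yukawa and vector interactions \cite{models}.

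These works either truncate the effective field theory (EFT) at dimension six or specify a mediator. The truncation is not justified at the energy where the bound is saturated: the remaining operators could flatten the amplitude, with no new state in sight. Accordingly, Ref.~\cite{DN} appeals to common lore for the existence of states near the unitarity scale, and notes possible exceptions \cite{AAD}. Dimension-six sum rules \cite{sumrules} do not settle the matter. They require a high-energy fall-off that already fails for $t$-channel vector exchange.

In this paper we derive an upper bound on the threshold from the standard hypotheses of the $S$-matrix bootstrap. The closest earlier results concern scalars. Absolute bounds on a coupling go back to Ref.~\cite{LM}, and their modern dual form to Ref.~\cite{GS}. A dimension-six coupling of $O(4)$ scalars was bounded numerically in Ref.~\cite{EGG}, and closed-form bounds for a single scalar were given in Ref.~\cite{RTX}. From this literature we borrow the use of a Roy equation \cite{Roy} to fix a subtraction constant. We also borrow the combination of a null constraint with the unitarity limit on spectral densities \cite{null,cap}.

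The new elements are a Roy equation for chiral fermions with explicit non-negative kernels, and its use for amplitudes that change flavour. They lead to what are, to our knowledge, the first non-perturbative upper bounds on dimension-six four-fermion coefficients in units of the threshold.

The paper is organized as follows. Sect.~\ref{scales} compares the relevant scales and collects the results, and Sect.~\ref{pw} states the hypotheses. In Sect.~\ref{rules} we derive two sum rules, which we apply to the anomalies in Sect.~\ref{bounds}. We conclude in Sect.~\ref{concl}. The kernels and the sums over spins are worked out in two appendices.

\section{From the unitarity scale to the threshold}
\label{scales}

We consider left-handed currents, with the normalization of Ref.~\cite{DN}. Four scales should be kept apart.
\begin{enumerate}
\item $\Lambda_A$: the scale measured at low energy. It is defined by
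\begin{equation}
\mathcal L\supset-\frac{2}{\Lambda_D^2}\,(\bar c_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\nu_L)
+\frac{1}{\Lambda_K^2}\,(\bar s_L\gamma^\mu b_L)(\bar\mu_L\gamma_\mu\mu_L)+\text{h.c.}
\label{Leff}
\end{equation}
To allow a direct comparison we use the inputs of Ref.~\cite{DN}, $\Lambda_D=3.4$ TeV and $\Lambda_K=31$ TeV.

\item $\Lambda_{\mathcal O}$: the scale of the gauge-invariant operator. We write
\begin{equation}
\mathcal L\supset c_1(\bar Q\gamma^\mu Q)(\bar L\gamma_\mu L)+c_3(\bar Q\gamma^\mu\sigma^AQ)(\bar L\gamma_\mu\sigma^AL)
\label{LSMEFT}
\end{equation}
and $|c_3|=1/\Lambda_{\mathcal O}^2$. For the flavour structure $Q_{23}L_{33}$, which includes its hermitian conjugate, $\Lambda_{\mathcal O}=\Lambda_D$. For $Q_{33}L_{33}$ one has $\Lambda_{\mathcal O}=|V_{cb}|^{1/2}\Lambda_D$, and the observed excess requires $c_3<0$.

\item $\Lambda_U$ and $\Lambda_0$: the scales where a Born amplitude saturates unitarity. The first is that of Ref.~\cite{DN}, from $Q\bar Q\to L\bar L$.\footnote{This channel has total helicity one, so its lowest wave is $J=1$. Projecting with $d^1_{11}$, rather than with the flat weight of Ref.~\cite{DN}, changes 9.2 TeV into 11.2 TeV.} The second comes from the $S$-wave of $QL\to QL$. It equals $\sqrt{2\pi}\,\Lambda_D$ for the charged current and $\sqrt{4\pi/3}\,\Lambda_{\mathcal O}$ for the pure triplet. This channel is part of the analysis of Ref.~\cite{BPS}, and we quote $\Lambda_0$ only for comparison.

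\item $M$: the threshold, i.e.\ the energy at which four-fermion amplitudes start to have absorptive parts. It may be a resonance or the edge of a continuum. Naive dimensional analysis suggests $M\lesssim M_\star=4\pi\Lambda_{\mathcal O}$. In Sect.~\ref{bounds} we show that
\begin{align}
&M\le4.72\,\Lambda_D\,,\qquad M\le6.67\,\Lambda_K &&\text{for any additional operators},\label{main1}\\
&(c_1-3c_3)\,M^2\le32.8 &&\text{for any flavour direction of $Q$ and $L$}.\label{main2}
\end{align}
For the pure triplet, Eq.~\eqref{main2} gives $M\le3.31\,\Lambda_{\mathcal O}$.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|c|c|}
\hline
Anomaly & Dimension-six operators & $\Lambda_U$ \cite{DN} & $\Lambda_0$ & $M_\star$ & Bound on $M$\\
\hline\hline
$b\to c\tau\bar\nu$ & Eq.~\eqref{Leff} and any others & -- & 8.5 & 43 & \bf 16.1\\
$b\to c\tau\bar\nu$ & $Q_{23}L_{33}$, $c_1=c_3$ & -- & 8.5 & 43 & \bf 13.8\\
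$b\to c\tau\bar\nu$ & $Q_{23}L_{33}$, $c_1=0$ & 9.2 & 7.0 & 43 & \bf 11.3\\
$b\to c\tau\bar\nu$ & $Q_{33}L_{33}$, $c_1=0$ & 1.9 & 1.4 & 8.7 & \bf 2.3\\
\hline
$b\to s\mu\bar\mu$ & Eq.~\eqref{Leff} and any others & -- & 110 & 390 & \bf 207\\
$b\to s\mu\bar\mu$ & $Q_{23}L_{22}$, $c_1=0$ & 84 & 63 & 390 & \bf 103\\
\hline
\end{tabular}
\caption{Scales in TeV. The last column allows arbitrary operators of dimension eight and higher.}
\label{tab}
\end{table}

Table~\ref{tab} lists the numbers. The last column is larger than the Born scales because it bounds a different quantity, about which the Born argument is silent. It is smaller than the dimensional estimate $M_\star$ by a factor between 1.9 and 3.8.

All entries scale with the input. A weighted mean of the present $R_D$ and $R_{D^*}$, ignoring their correlation, gives $\Lambda_D\simeq4.8$ TeV. This multiplies every $b\to c$ entry by 1.4.

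\section{Partial waves and dispersion relations}
\label{pw}

As in Ref.~\cite{DN}, we work at $\sqrt s\gg v$ and neglect SM masses and couplings. The group $SU(3)_C\times SU(2)_L$ then acts as a global symmetry. Let $i,j,k,l$ label left-handed Weyl fermions. Removing the helicity factor, we write
\begin{equation}
\mathcal M(ij\to kl)=8\pi s\,f_{kl,ij}(t,u)\,,\qquad t=(p_i-p_k)^2,\quad u=(p_i-p_l)^2 .
\end{equation}
Fermi statistics gives $f_{kl,ij}(t,u)=f_{lk,ij}(u,t)=f_{lk,ji}(t,u)$. An operator $C(\bar\psi_k\gamma^\mu\psi_i)(\bar\psi_l\gamma_\mu\psi_j)$ that joins a quark current to a lepton current gives $f(0)\equiv f(0,0)=C/4\pi$.

The same function describes $i\bar l\to k\bar j$ for $u>0$. The two helicity expansions \cite{JW} are
\begin{equation}
s f=\sum_{J\ge0}(2J+1)\,\alpha^J_{kl,ij}(s)\,P_J\Big(1+\frac{2t}{s}\Big),\qquad
-u f=\sum_{J\ge1}(2J+1)\,\beta^J_{k\bar j,i\bar l}(u)\,p_J\Big(-\frac tu\Big).
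\end{equation}
Here $p_J(\xi)={}_2F_1(1-J,J+2;1;\xi)$, so that $d^J_{11}=(1-\xi)p_J(\xi)$ with $\xi=\sin^2(\theta/2)$. For two distinct particles the partial-wave $S$-matrices are $1+i\alpha^J$ and $1+i\beta^J$.

We set $\alpha^J=h^J+i\rho^J$ with $h^J$ and $\rho^J$ hermitian, and denote by $\rb^J$ the absorptive part of $\beta^J$. We also abbreviate $\cJ=J(J+1)$. Our hypotheses are the following.

\paragraph{(H1) Unitarity.} As matrices on two-particle states,
\begin{equation}
-1\le h^0\le1\,,\qquad 0\le\rho^J\le2\,,\qquad0\le\rb^J\le2\,.
\end{equation}
The limits are doubled for two identical particles. These are exact consequences of $S^\dagger S=1$. They imply that an element of $\rho$ or $\rb$ between orthonormal states has modulus at most 1. Its modulus is also at most the mean of the two diagonal elements.

\paragraph{(H2) Analyticity and crossing.} For $-M^2\le t\le0$, $\mathcal M$ obeys a twice-subtracted dispersion relation. For $f$ this reads
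\begin{equation}
-\partial_uf\big|_t=\sum_J(2J+1)\int_0^\infty\frac{d\sigma}{\pi\sigma}
\left[\frac{\rho^J_{kl,ij}(\sigma)\,P_J(1+2t/\sigma)}{(\sigma-s)^2}
+\frac{\rb^J_{k\bar j,i\bar l}(\sigma)\,p_J(-t/\sigma)}{(\sigma-u)^2}\right].
\label{DR}
\end{equation}
The part with $\sigma\ge M^2$ converges absolutely. It does so also for small positive $t$, as expected in the presence of a gap \cite{Martin}.

\paragraph{(H3) Gap.} The absorptive parts with $J\ge2$ vanish for $\sigma<M^2$.

\medskip
Hypothesis (H3) is weaker than the usual neglect of all light-particle loops \cite{null,EGG,RTX}. We call that stronger condition a \emph{full gap}; it is the one behind Table~\ref{tab}. At order $1/\Lambda^4$ the EFT produces absorptive parts only for $J\le1$, because a fermion bilinear without derivatives has spin at most one. Under (H3) these waves are left free below $M$, subject only to the convergence of the integrals in which they appear.

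Nothing is assumed about the dynamics above $M$ beyond (H1) and (H2). We now use units $M=1$.

\section{Two sum rules}
\label{rules}

\subsection{The $S$-wave}

The symmetrized function $F(t,u)=\frac12[f(t,u)+f(u,t)]$ has the same $S$-wave as $f$, and the same value at the origin. It obeys Eq.~\eqref{DR} with only even $J$ in the first term. In the second term $\rb^J$ is replaced by $\frac12(\rb^J_u+\rb^J_t)$, where
\begin{equation}
\rb^J_u=\rb^J_{k\bar j,i\bar l}\,,\qquad\rb^J_t=\rb^J_{l\bar j,i\bar k}\,.
\end{equation}
With $y=1-x$, the symmetry of $F$ gives
\begin{equation}
\frac{\alpha^0(s)}{s}=\int_0^1dx\,F(-xs,-ys)\,,\qquad
\frac{d}{ds}\frac{\alpha^0(s)}{s}=-2\int_0^1dx\,y\,\partial_uF\,.
\end{equation}
We insert Eq.~\eqref{DR} and integrate from $0$ to $s_0<1$, just above the real axis. The hermitian part of the result is
\begin{equation}
\frac{h^0(s_0)}{s_0}=f(0)+\sum_{J\text{ even}}(2J+1)\int\frac{d\sigma}{\pi\sigma}K_J\,\rho^J
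+\sum_{J\ge1}(2J+1)\int\frac{d\sigma}{\pi\sigma}L_J\,(\rb^J_u+\rb^J_t)\,,
\label{SR}
\end{equation}
with
\begin{equation}
K_J=2\int_0^{s_0}\!ds\int_0^1\!dx\,\frac{y\,P_J(1-2xs/\sigma)}{(\sigma-s)^2}\,,\qquad
L_J=\int_0^{s_0}\!ds\int_0^1\!dx\,\frac{y\,p_J(xs/\sigma)}{(\sigma+ys)^2}\,.
\label{KL}
\end{equation}

The integrands oscillate, but the kernels do not change sign. For $\sigma\ge1$ we show in Appendix~\ref{kernels} that
\begin{align}
K_0&=\frac{s_0}{\sigma(\sigma-s_0)}\,,\qquad
K_J=\frac{2}{\sigma(\cJ-2)}\left[1-\frac{P_J'(1-2s_0/\sigma)}{P_J'(1)}\right]\quad(J\ge2)\,,\label{K}\\
L_J&=\frac{1}{\sigma\cJ}\int_0^{s_0}d\mu(\tau)\,\big[1-P_J(1-2\tau/\sigma)\big]\,,\label{L}
\end{align}
where $\mu$ is a probability measure independent of $J$. Since $|P_J|\le1$ and $|P_J'|\le P_J'(1)$ on $[-1,1]$, all of these kernels are non-negative.

This has an immediate consequence for the elastic scattering $\psi\psi\to\psi\psi$, where $\psi$ is any superposition of Weyl fermions. With a full gap, every dispersive term in Eq.~\eqref{SR} is non-negative, so
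\begin{equation}
h^0(s)\ge s\,f(0)\qquad\text{for all }0<s<M^2 .
\end{equation}
Higher-dimension operators can therefore only raise this $S$-wave. The statement is an analogue, for chiral fermions, of Martin's inequalities for the $\pi^0\pi^0$ $S$-wave \cite{Martin2}.

For $\mathcal L\supset\frac C2(\bar\psi\gamma^\mu\psi)^2$ one has $f(0)=C/2\pi$, and $h^0\le2$ gives $CM^2\le4\pi$. For attractive interactions the Born bound thus holds to all orders, as a bound on the threshold.

The amplitudes relevant to the anomalies involve different initial and final states, or entangled ones. Their dispersive terms can have either sign and must be bounded. Hypothesis (H1) alone does not suffice, because the sum over $J$ would diverge.

\subsection{A limit on high spins}

Consider $\psi\psi\to\psi\psi$ again. The combination $f(t,u)-f(t,0)-f(0,u)+f(0,0)$ is symmetric in $t\leftrightarrow u$. By Eq.~\eqref{DR} it equals
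\begin{multline}
\sum_J(2J+1)\int\frac{d\sigma}{\pi\sigma}\bigg\{\rho^J\Big[P_J\big(1+\tfrac{2t}{\sigma}\big)\Big(\frac1{\sigma+t+u}-\frac1{\sigma+t}\Big)-\frac1{\sigma+u}+\frac1\sigma\Big]\\
-\rb^J\Big[p_J\big(-\tfrac t\sigma\big)-1\Big]\Big(\frac1{\sigma-u}-\frac1\sigma\Big)\bigg\}.
\end{multline}
The $\rho^0$ term is symmetric by itself, the $\rb^1$ term vanishes, and $\rho^J=0$ for odd $J$. The remainder has $\sigma\ge1$ and can be expanded around the origin by (H2). We use
\begin{align}
P_J(1+2w)&=1+\cJ w+\tfrac14\cJ(\cJ-2)w^2+\dots\,,\\
p_J(-w)&=1+(\cJ-2)w+\tfrac14(\cJ-2)(\cJ-6)w^2+\dots
\end{align}
Equating the coefficients of $t^2u$ and $tu^2$ gives a null constraint of the type introduced in Ref.~\cite{null}:
\begin{equation}
\sum_{J\ge2}(2J+1)\int_1^\infty\frac{d\sigma}{\sigma^5}\Big[\cJ(\cJ-6)\,\rho^J+(\cJ-2)(\cJ-10)\,\rb^J\Big]=0\,.
\end{equation}
The only negative term is the one in $\rb^2$. Its modulus is at most $5\cdot16\cdot2/4=40$.

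For any family of functions $r_J(\sigma)$ define
\begin{align}
N[r]&=\sum_{J\ge4,\text{ even}}(2J+1)\,\cJ(\cJ-6)\int_1^\infty\frac{d\sigma}{\sigma^5}\,|r_J|\,,\\
\bar N[r]&=\sum_{J\ge4}(2J+1)(\cJ-2)(\cJ-10)\int_1^\infty\frac{d\sigma}{\sigma^5}\,|r_J|\,.
\end{align}
Labelling diagonal elements by their state, we have shown that
\begin{equation}
N[\psi\psi]+\bar N[\psi\bar\psi]\le40\,.
\label{N1}
\end{equation}

Now take $\psi=(a+e^{i\phi}b)/\sqrt2$, with $a$ and $b$ orthonormal, and average over $\phi$. For even $J$ the average of $\rho^J_{\psi\psi}$ is at least $\rho^J_{ab}$. The average of $\rb^J_{\psi\bar\psi}$ is at least $\frac14(\rb^J_{a\bar b}+\rb^J_{b\bar a})$, and these two elements are equal because $f_{ab,ab}=f_{ba,ba}$. Hence
\begin{equation}
N[ab]\le40\,,\qquad\bar N[a\bar b]\le80\,.
\label{N2}
\end{equation}

These limits make the sums in Eq.~\eqref{SR} finite. In Appendix~\ref{sums} we prove the following two estimates. If $|r_J|\le d$ and $\bar N[r]\le n$, then
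\begin{equation}
\sum_{J\ge1}(2J+1)\int_1^\infty\frac{d\sigma}{\sigma}L_J|r_J|\le d\left[X(s_0)+\frac1{16}\Big(\frac32Z-\frac{9}{4s_0}\Big)\right],\qquad
Z=\Big(\frac{1280\,n}{9\,d}\Big)^{1/4},
\label{E1}
\end{equation}
provided $Z\ge3/s_0$. Here $X(2/3)<1.283$ and $X(1)<1.479$. If $|r_J|\le1$, $N[r]\le40$ and $s_0=2/3$, then
\begin{equation}
\sum_{J\text{ even}}(2J+1)\int_1^\infty\frac{d\sigma}{\sigma}K_J|r_J|<3.093\,.
\label{E2}
\end{equation}

\section{Bounds on the threshold}
\label{bounds}

We first separate the part of Eq.~\eqref{SR} that comes from $\sigma<1$:
\begin{equation}
\Delta=\frac1\pi\,\mathrm{PV}\!\int_0^1d\sigma\,\frac{s_0\,\rho^0}{\sigma^2(s_0-\sigma)}
-\frac3\pi\int_0^1\frac{d\sigma}{\sigma^2}\Big[1-\frac{\sigma}{s_0}\ln\Big(1+\frac{s_0}\sigma\Big)\Big](\rb^1_u+\rb^1_t)\,.
\end{equation}
Then $f(0)-\Delta$ equals $h^0(s_0)/s_0$ minus the dispersive terms with $\sigma\ge1$. For a full gap $\Delta=0$.

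\subsection{Arbitrary operators}

Consider $b\nu_\tau\to c\tau$ for one colour, for which $|f(0)|=1/(2\pi\Lambda_D^2)$. The crossed reactions are $b\bar\tau\to c\bar\nu$ and $b\bar c\to\tau\bar\nu$. In all three channels the initial and final states are orthogonal, so $|h^0|$, $|\rho^J|$ and $|\rb^J_u|$ are at most 1.

In the last channel the matrix element is the same for each colour. Using the normalized colour singlet therefore gives $|\rb^J_t|\le1/\sqrt3$.

Each off-diagonal element is also bounded by the mean of two diagonal ones. Eq.~\eqref{N2} then gives $N[\rho]\le40$ and $\bar N[\rb_u+\rb_t]\le160$.

We choose $s_0=2/3$ and apply Eq.~\eqref{E1} with $d=1+1/\sqrt3$ and $n=160$, for which $Z<10.96$. Adding Eq.~\eqref{E2},
\begin{equation}
M^2\,|f(0)-\Delta|\le\frac32+\frac{3.093+1.578\,(1.283+0.817)}{\pi}<3.54\,.
\label{T1}
\end{equation}
No other Wilson coefficient has entered the argument.

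The same steps apply to $b\mu\to s\mu$, where $|f(0)|=1/(4\pi\Lambda_K^2)$. The only difference is that $\bar N[\mu\bar\mu]$ is bounded by Eq.~\eqref{N1}. Setting $\Delta=0$ in the two cases gives Eq.~\eqref{main1}.

\subsection{Singlet and triplet operators}

When both $c_1$ and $c_3$ are known, positivity removes the whole direct channel from the estimate. Fix a colour and a flavour direction for $Q$ and $L$, and consider the isospin singlet $(Q_1L_2-Q_2L_1)/\sqrt2$. Its elastic amplitude has
\begin{equation}
f(0)=\frac{c_1-3c_3}{4\pi}\,.
\end{equation}
For an operator $Q_{23}$ we take $Q$ to be an equal superposition of the second and third generations. Its relative phase can be chosen so that $f(0)=|c_1-3c_3|/4\pi$.

The direct-channel terms in Eq.~\eqref{SR} with $\sigma\ge1$ are non-negative and can be dropped. For the crossed channels we contract with the singlet projector $\frac12(\delta_{ca}\delta_{db}-\delta_{cb}\delta_{da})$ of $Q_aL_b\to Q_cL_d$. This gives
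\begin{equation}
\rb_u=\tfrac12(3\rb_{\bf3}-\rb_{\bf1})\,,\qquad\rb_t=\tfrac12(\rb'_{\bf1}-3\rb'_{\bf3})\,.
\end{equation}
Here $\rb_{\bf1,3}\ge0$ are the isospin components of elastic $Q\bar L$ scattering. The $\rb'_{\bf1,3}$ are those of $Q\bar Q\to L\bar L$, and have modulus at most $1/\sqrt3$ by the colour argument above. Therefore
\begin{equation}
\rb_u+\rb_t\ge-r\,,\qquad r=\tfrac12\big(\rb_{\bf1}+|\rb'_{\bf1}|+3|\rb'_{\bf3}|\big)\le1+\frac2{\sqrt3}\,.
\end{equation}

To bound $\bar N[r]$, note that a doublet and an antidoublet with equal isospin labels form an equal superposition of singlet and triplet.
\begin{itemize}
\item Eq.~\eqref{N2}, applied to $Q_1\bar L_1$, gives $\bar N_{\bf1}+\bar N_{\bf3}\le160$ for $Q\bar L$. The first term of $r$ contributes at most 80.
\item Eq.~\eqref{N1}, applied to $Q_1$ and to $L_1$, gives $\bar N_{\bf1}+\bar N_{\bf3}\le80$ for both $Q\bar Q$ and $L\bar L$. The other two terms of $r$ contribute at most 120.
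\end{itemize}
We can thus use Eq.~\eqref{E1} with $d=1+2/\sqrt3$ and $n=200$, for which $Z<10.72$. For a full gap we let $s_0\to1$ and obtain
\begin{equation}
M^2f(0)\le1+\frac{2.155\,(1.479+0.865)}{\pi}<2.61\,,
\label{T2}
\end{equation}
which is Eq.~\eqref{main2}. Under (H3) alone, the choice $s_0=2/3$ gives $M^2[f(0)-\Delta]<2.93$.

The second term of Eq.~\eqref{T2} allows for the strongest absorption compatible with unitarity. If instead $\rb^J\le2\epsilon$ for all $J$, both $d$ and $n$ scale with $\epsilon$ and the constant becomes $1+1.61\,\epsilon$. The limit on $M$ then tends to $\Lambda_0$ as $\epsilon\to0$.

\subsection{Absorption below $M$}

The term $\Delta$ is the part of the Wilson coefficient generated by intermediate states lighter than $M$. For a narrow scalar or vector of mass $m\ll M$ it reduces to the usual tree-level contribution.

Eq.~\eqref{T1} therefore offers two alternatives for any $M$ above 16.1 TeV. Either absorption with $J\ge2$ begins below $M$, or states with $J\le1$ below $M$ supply at least a fraction $1-(16.1\text{ TeV}/M)^2$ of the anomalous $b\to c\tau\bar\nu$ amplitude. These states may be new particles or strongly rescattering SM fermions, as in Ref.~\cite{AAD}. What is excluded is an amplitude that is tamed by local operators alone.

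For the structure $Q_{23}L_{33}$, the amplitude in Eq.~\eqref{T1} is odd under $Q_2\to-Q_2$, and hence odd in the Wilson coefficients. One-loop EFT rescattering then does not contribute to $\Delta$. It does contribute to the elastic amplitude in Eq.~\eqref{T2}, and it need not be small when that bound is nearly saturated. In this regime the form with $\Delta$ should be used.

\section{Conclusions}
\label{concl}

We have turned the unitarity argument of Ref.~\cite{DN} into a bound on the energy at which new dynamics must appear. The Born approximation and the truncation at dimension six are replaced by the hypotheses (H1)--(H3). With $\Lambda_D=3.4$ TeV and a full gap, the threshold behind $R_{D^{(*)}}$ lies below 16.1 TeV in general. It lies below 11.3 TeV for the triplet operator, and below 2.3 TeV if that operator is aligned with the third generation. The argument covers loop-induced operators, towers of resonances and strongly coupled sectors alike. It assumes that the anomaly is carried by the left-handed operator.

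We do not claim that the constants are optimal. We have used the limit on $h^0$ only below threshold, and a pure contact amplitude meets all the conditions used up to $M=\Lambda_0$. The same inputs could therefore improve Eqs.~\eqref{T1} and \eqref{T2} by at most factors of 1.9 and 1.7 in $M$. Imposing non-linear unitarity above threshold, as done for scalars in Refs.~\cite{EGG,RTX}, could go further.

\appendix

\section{The kernels}
\label{kernels}

Throughout, $s_0<1\le\sigma$.

\paragraph{Direct channel.} The expression for $K_0$ is immediate. For $J\ge2$, integrate twice the identity $[(1-z^2)^2P_J'']''=\cJ(\cJ-2)P_J$. This gives
\begin{equation}
2\int_0^1dx\,y\,P_J(1-2xw)=(1-w)^2\,\frac{P_J''(1-2w)}{P_J''(1)}\,.
\end{equation}
With $w=s/\sigma$, the prefactor cancels the double pole in Eq.~\eqref{KL}, and
\begin{equation}
K_J=\frac1\sigma\int_0^{s_0/\sigma}dw\,\frac{P_J''(1-2w)}{P_J''(1)}\,.
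\end{equation}
Eq.~\eqref{K} follows from $P_J'(1)=\cJ/2$ and $P_J''(1)=\cJ(\cJ-2)/8$. We also see that $K_J\le s_0/\sigma^2$, with equality for $J=2$.

\paragraph{Crossed channels.} In the variables $\tau=xs$ and $\eta=ys$,
\begin{equation}
L_J=\int_0^{s_0}d\tau\,W(\tau)\,p_J(\tau/\sigma)\,,\qquad
W(\tau)=\int_0^{\eta_0}\frac{\eta\,d\eta}{(\tau+\eta)^2(\sigma+\eta)^2}\,,\qquad\eta_0=s_0-\tau\,.
\end{equation}
Define $T=-\sigma^2\tau W'$. Differentiating, and then integrating by parts in $\eta$, gives
\begin{align}
T(\tau)&=\frac{\sigma^2\tau\eta_0}{s_0^2(\sigma+\eta_0)^2}+\int_0^{\eta_0}\frac{2\sigma^2\tau\eta\,d\eta}{(\tau+\eta)^3(\sigma+\eta)^2}\label{Ta}\\
&=\frac{\sigma^2\eta_0}{s_0(\sigma+\eta_0)^2}+\int_0^{\eta_0}\frac{2\sigma^2\eta^2\,d\eta}{(\tau+\eta)^2(\sigma+\eta)^3}\,.\label{Tb}
\end{align}
Both terms in Eq.~\eqref{Tb} decrease with $\tau$, the first because $\eta_0\le\sigma$. Moreover $T(0)=1$ and $T(s_0)=0$. Hence $d\mu=-dT$ is a probability measure. Replacing $\sigma+\eta$ and $\sigma+\eta_0$ by $\sigma$ in Eq.~\eqref{Ta} shows that
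\begin{equation}
T(\tau)\le1-\tau/s_0\,.
\label{Tc}
\end{equation}

Since $P_J'(1-2\xi)/P_J'(1)={}_2F_1(1-J,J+2;2;\xi)$, we have $p_J=\partial_\xi[\xi P_J'(1-2\xi)]/P_J'(1)$. Two integrations by parts then give
\begin{equation}
L_J=\frac1{\sigma^2}\int_0^{s_0}d\tau\,T(\tau)\,\frac{P_J'(1-2\tau/\sigma)}{P_J'(1)}
=\frac1{\sigma\cJ}\int_0^{s_0}d\mu(\tau)\,[1-P_J(1-2\tau/\sigma)]\,.
\end{equation}
This is Eq.~\eqref{L}. The middle expression and Eq.~\eqref{Tc} also give $L_J\le s_0/(2\sigma^2)$.

\paragraph{Large spin.} We use two results of Szeg\H{o} \cite{Szego}. The interior maxima of $|P_J(z)|$ increase with $|z|$, and the largest of them decreases with $J$. For $J=4$ the largest is $3/7$. For $J\ge5$ the smallest zero of $P_J$ lies below $-0.9$. It follows that
\begin{equation}
P_J(z)\ge-3/7\qquad\text{for }J\ge4,\ z\ge-0.9\,.
\end{equation}
By Eq.~\eqref{Tc}, the region $1-2\tau/\sigma<-0.9$ has $\mu$-measure at most $1/20$. The integral in Eq.~\eqref{L} is thus at most $\frac{10}7+\frac1{20}\cdot\frac47<\frac32$ for $J\ge4$.

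For even $J$, $P_J'/P_J'(1)$ is a convex combination of the $P_k$ with odd $k<J$. For $z\ge-1/3$ each of these exceeds $-1/2$. So for $s_0=2/3$ the bracket in Eq.~\eqref{K} is also at most $3/2$.

With $\Theta(\zeta)=\min(s_0\zeta/2,\,3/2)$, we conclude that for $J\ge4$
\begin{equation}
L_J\le\frac{\Theta(\cJ/\sigma)}{\sigma\cJ}\,,\qquad
K_J\le\frac{2\,\Theta\big((\cJ-2)/\sigma\big)}{\sigma(\cJ-2)}\quad(J\text{ even},\ s_0=2/3)\,.
\label{Theta}
\end{equation}

\section{The sums over spins}
\label{sums}

We need an elementary inequality. Let $0\le R(\zeta)\le D$ and $\int_0^\infty\zeta^3R\,d\zeta\le DZ^4/4$, with $Z\ge3/s_0$. Set $\lambda=\Theta(Z)/Z^3$. The function $\Theta-\lambda\zeta^3$ is positive for $\zeta<Z$ and negative for $\zeta>Z$, so
\begin{equation}
\int_0^\infty\Theta R\,d\zeta\le\frac{\lambda DZ^4}4+D\int_0^Z(\Theta-\lambda\zeta^3)\,d\zeta=D\Big(\frac32Z-\frac9{4s_0}\Big).
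\label{fill}
\end{equation}
Below, $r_J$ is set to zero for $\sigma<1$.

\paragraph{Crossed channels, $J\ge4$.} By Eq.~\eqref{Theta}, these waves contribute at most $\int\Theta R\,d\zeta$, where
\begin{equation}
R(\zeta)=\sum_{J\ge4}\frac{2J+1}{\cJ^2}\,|r_J(\cJ/\zeta)|\le\frac d{16}\,.
\end{equation}
Since $(\cJ-2)(\cJ-10)/\cJ^2\ge9/20$, we have $\int\zeta^3R\,d\zeta\le20n/9$. Eq.~\eqref{fill} gives the second term of Eq.~\eqref{E1}.

\paragraph{Crossed channels, $J\le3$.} Because $L_J\ge0$, these waves contribute at most $dX$, where
\begin{equation}
X(s_0)=\int_1^\infty\frac{d\sigma}\sigma\,(3L_1+5L_2+7L_3)\,.
\end{equation}
Now $3p_1+5p_2+7p_3=15-90\xi+105\xi^2$. Expanding the denominator in Eq.~\eqref{KL} gives $X=15A_0-90A_1+105A_2$, with
\begin{equation}
A_k=\sum_{m\ge0}(-1)^m\,\frac{(m+1)\,(m+1)!\,k!}{(m+k+2)!}\,\frac{s_0^{\,m+k+1}}{(m+k+1)(m+k+2)}\,.
\end{equation}
These series alternate with decreasing terms. At $s_0=2/3$ they give $A_0=0.130370$, $A_1=0.009300$ and $A_2=0.001562$, so that $X<1.283$. At $s_0=1$, partial fractions give
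\begin{equation}
A_0=1-\frac{\pi^2}{12}\,,\qquad A_1=5-6\ln2-\frac{\pi^2}{12}\,,\qquad A_2=\frac{15}2-12\ln2+\frac{\pi^2}{12}\,.
\end{equation}
Hence $X(1)=\frac{705}2-720\ln2+15\pi^2<1.479$.

\paragraph{Direct channel, $s_0=2/3$.} The $J=0$ wave contributes at most $\frac32\ln3-1<0.648$. The $J=2$ wave contributes at most $5s_0/2<1.667$. For the rest we take
\begin{equation}
R(\zeta)=\sum_{J\ge4,\text{ even}}\frac{2(2J+1)}{(\cJ-2)^2}\,\big|r_J\big((\cJ-2)/\zeta\big)\big|\le\frac{\pi^2}{18}-\frac{11}{24}<0.09\,.
\end{equation}
The sum was evaluated with $3(2J+1)/(\cJ-2)^2=(J-1)^{-2}-(J+2)^{-2}$.

Since $\cJ(\cJ-6)/[2(\cJ-2)^2]\ge35/81$, we have $\int\zeta^3R\,d\zeta\le40\cdot81/35$. Eq.~\eqref{fill} applies with $D=0.09$ and $Z=8.01$, and gives less than $0.778$. The three contributions add up to Eq.~\eqref{E2}.

\begin{thebibliography}{99}
\bibitem{Balta} G.~Balt\`a, A.~Crivellin, J.~Matias and M.~Novoa-Brunet, arXiv:2609.40072, and the HFLAV averages quoted there.
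\bibitem{LHCb} LHCb Collaboration, arXiv:2212.09152.
\bibitem{DN} L.~Di Luzio and M.~Nardecchia, arXiv:1706.01868.
\bibitem{BPS} L.~C.~Bresciani, P.~Paradisi and A.~Sainaghi, arXiv:2603.03423 and arXiv:2611.17406.
\bibitem{models} L.~Allwicher, P.~Arnan, D.~Barducci and M.~Nardecchia, arXiv:2108.00013; D.~Barducci, M.~Nardecchia and C.~Toni, arXiv:2306.11533.
\bibitem{AAD} U.~Aydemir, M.~M.~Anber and J.~F.~Donoghue, arXiv:1203.5153.
\bibitem{sumrules} G.~N.~Remmen and N.~L.~Rodd, arXiv:2010.04723; A.~Azatov, D.~Ghosh and A.~H.~Singh, arXiv:2112.02302.
\bibitem{LM} L.~{\L}ukaszuk and A.~Martin, Nuovo Cim.\ A 52 (1967) 122.
\bibitem{GS} A.~Guerrieri and A.~Sever, arXiv:2106.10257.
\bibitem{EGG} J.~Elias Mir\'o, A.~Guerrieri and M.~A.~G\"um\"u\c{s}, arXiv:2210.01502 and arXiv:2311.09283.
\bibitem{RTX} L.~Rodina, A.~Tokareva and Y.~Xu, arXiv:2610.12615.
\bibitem{Roy} S.~M.~Roy, Phys.\ Lett.\ B 36 (1971) 353.
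\bibitem{null} S.~Caron-Huot and V.~Van Duong, arXiv:2011.02957; A.~J.~Tolley, Z.-Y.~Wang and S.-Y.~Zhou, arXiv:2011.02400. For particles with spin see also \emph{Analytic constraints on elastic scattering amplitudes with helicity}, arXiv:2612.07900.
\bibitem{cap} L.-Y.~Chiang, Y.-t.~Huang, L.~Rodina and H.-C.~Weng, arXiv:2204.07140; Q.~Chen, K.~Mimasu, T.~A.~Wu, G.-D.~Zhang and S.-Y.~Zhou, arXiv:2309.15922.
\bibitem{JW} M.~Jacob and G.~C.~Wick, Annals Phys.\ 7 (1959) 404.
\bibitem{Martin} A.~Martin, Nuovo Cim.\ A 42 (1966) 930.
\bibitem{Martin2} A.~Martin, Nuovo Cim.\ A 47 (1967) 265.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, Theorem 7.3.1; \emph{On the relative extrema of Legendre polynomials}, Boll.\ Un.\ Mat.\ Ital.\ (3) 5 (1950) 120.
\end{thebibliography}

\end{document}
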